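# Smooth holosphere solutions of the compressible Euler equations by a winding argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim constructed self-similar solutions of the isentropic Euler equations that have a vacuum sphere and are smooth across the sonic line. His theorem covers $d-1<\ell<d$ and assumes that a certain series $S_\infty(d,\ell)$ is nonzero. We give a short proof. Continued in complex time, the difference of two orbits winds infinitely often around zero as the blow-up speed approaches its critical value, and each turn gives a solution. A supplementary argument removes the hypothesis $S_\infty\neq0$.

## 1. Introduction

Consider radial self-similar solutions of the isentropic Euler equations in $\mathbb R^d$, with adiabatic exponent $1+2/\ell$ and blow-up speed $r>1$. In the similarity variable $Z=e^x$, the velocity profile is $-Zw(x)$ and the density profile is proportional to $(Z\sigma(x))^\ell$. The equations reduce to Guderley's system [4, 10]

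$$\Delta\,\frac{dw}{dx}=-\Delta_1,\qquad \Delta\,\frac{d\sigma}{dx}=-\Delta_2, \tag{1}$$

where

$$\begin{aligned}
\Delta&=(w-1)^2-\sigma^2,\\
\Delta_1&=w(w-1)(w-r)-\big(d\,w-\ell(r-1)\big)\sigma^2,\\
\Delta_2&=\tfrac{\sigma}{\ell}\big[(\ell+d-1)w^2-(\ell+d+\ell r-r)w+\ell r-\ell\sigma^2\big].
\end{aligned}$$

Put
$$r^*=\frac{d+\ell}{\ell+\sqrt d},\qquad r_+=1+\frac{d-1}{(1+\sqrt\ell)^2}.$$
One has $r^*<r_+$ for $\ell\ne d$. In the $(\sigma,w)$ plane, $P_1=(0,1)$ represents a vacuum boundary and $P_4=(0,0)$ represents spatial infinity. For $1<r<r_+$, the sonic line $w+\sigma=1$ carries two common zeros $P_3,P_2$ of $\Delta,\Delta_1,\Delta_2$, with $0<\sigma(P_3)<\sigma(P_2)$. They merge in a saddle-node at $r=r_+$.

**Theorem.** *Let $d\ge2$ and $d-1\le\ell<d$. There is a sequence $r_n\in(r^*,r_+)$ with $r_n\to r_+$ such that, for $r=r_n$, system (1) has a real-analytic solution with $\sigma>0$ on a half-line $(x_1,\infty)$, with the following properties.*

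1. *It tends to $P_1$ as $x\downarrow x_1$, along the unique trajectory in $\sigma>0$ issuing from $P_1$.*
2. *It meets $\{\Delta=0\}$ exactly once, at $P_3$.*
3. *It tends to $P_4$ as $x\to\infty$, and $e^{rx}(\sigma,w)\to(\sigma_\infty,w_\infty)$ with $\sigma_\infty>0$.*

**Previous results.** Collapsing cavities were studied formally and numerically by Hunter [5], Brushlinskii and Kazhdan [1], and Lazarus [9]. Kim [6] proved the existence of such a sequence $r_n$, with $C^\infty$ passage through $P_3$, in the range $d-1<\ell<d$ and under the hypothesis $S_\infty(d,\ell)\ne0$. That hypothesis is examined there only numerically, for $d=2,3$.

Kim's proof adapts the method of Merle, Raphaël, Rodnianski and Szeftel [10] and imports a dozen of their lemmas. It bounds about $(r_+-r)^{-1/2}$ Taylor coefficients at $P_3$ uniformly, estimates the nonlinear remainder, and analyses boundary layers around the resonances. Kristiansen and Szmolyan [8] streamlined this method for general saddle-nodes, under a smallness assumption on the nonlinearity and again assuming $S_\infty\neq0$. Further smooth profiles without vacuum were constructed in [2, 12], also through Taylor expansions at the sonic point.

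**What is new.**

- Sections 2 and 3 give a complete proof of Kim's theorem. They estimate no Taylor coefficients, and resonances need no separate treatment. Smoothness at $P_3$ and the exit towards $P_4$ both follow from the positivity of one complex number.
- Section 4 removes the hypothesis $S_\infty\ne0$ in every dimension, without numerics. It is needed only for this strengthening.

The complex time coordinate of Section 3, and the description of a separatrix as a bounded solution on a strip, come from the complex-analytic theory of unfolded saddle-nodes; see [7, 11]. Lemma 5 is a form of the Watson–Nevanlinna uniqueness argument. The Lyapunov functions in Lemma 6 are of Volterra's type.

We use basic ODE theory, including the analyticity of the unstable manifold of a saddle (also in parameters) and LaSalle's principle. Section 4 also uses two classical theorems.

- **Carlson** [13, §5.8]. A function holomorphic and $O(e^{-c|\zeta|})$ in a half-plane, with $c>0$, vanishes identically.
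- **Pringsheim** [3, Theorem IV.6]. A power series with nonnegative coefficients and radius of convergence $\varrho\in(0,\infty)$ is singular at the point $\varrho$.

## 2. The real phase plane

Set $m=d-1$, $\kappa=r-1$, $U=1-w$ and $s=\sigma^2$. Thus $1\le m\le\ell<d$. Define

$$q=mU^2-\big(m-(\ell-1)\kappa\big)U+\kappa,\qquad h=d(1-U)-\ell\kappa,$$
$$p=U^2+\frac q\ell,\qquad N=U^2+\frac{Uq}{h}=\frac{U(1-U)(U+\kappa)}{h}.$$

Then $\Delta=U^2-s$, $\Delta_1=h(N-s)$ and $\Delta_2=\sigma(p-s)$. In a new time $\tau$, system (1) becomes the polynomial system

$$\dot U=h\,(s-N),\qquad \dot s=2s\,(p-s),\qquad \dot x=s-U^2. \tag{2}$$

Let $U_0=1/(1+\sqrt\ell)$ and $\kappa_+=r_+-1=mU_0^2$. Then
$$q=m(U-U_0)^2-(\kappa_+-\kappa)\big(1+(\ell-1)U\big).$$
For $0<\kappa<\kappa_+$, the roots of $q$ satisfy $0<U_3<U_0<U_2$ and $mU_2U_3=\kappa$. In the $(U,s)$ plane,
$$P_1=(0,0),\qquad P_3=(U_3,U_3^2),\qquad P_2=(U_2,U_2^2),\qquad P_4=(1,0).$$

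Put $U_5=(d-\ell\kappa)/(d+\ell)$. Then

$$h-\ell U=(d+\ell)(U_5-U),\qquad p-N=\frac{q\,(h-\ell U)}{\ell h}. \tag{3}$$

At $\kappa=\kappa_+$, the value $h_0=h(U_0)$ satisfies $h_0-\ell U_0=\sqrt\ell\,(d-\ell)U_0^2>0$. Hence $U_5>U_0$ for all $\kappa\le\kappa_+$.

**The orbit from the vacuum.** The point $P_1$ is a saddle with eigenvalues $-\kappa$ and $2\kappa/\ell$, and its stable manifold lies in $s=0$. So exactly one orbit in $s>0$ has $P_1$ as an endpoint. Call it $\mathcal C_\kappa$. It leaves $P_1$ with slope $\kappa(1+2/\ell)/h(0)>0$. Since $\dot x$ decays exponentially as $\tau\to-\infty$, the variable $x$ has a finite limit $x_1$ there.

**A coordinate at the sonic points.** Define $\eta$ by $s=U^2+q\eta$. With $q'=\partial_Uq$, system (2) gives

$$\dot U=q\,(h\eta-U),\qquad \dot\eta=2s\Big(\frac1\ell-\eta\Big)-(2U+q'\eta)(h\eta-U),\qquad \dot x=q\eta. \tag{4}$$

At $(U,\kappa)=(U_0,\kappa_+)$, the expression for $\dot\eta$ reduces to $2U_0^2(1/\ell-\eta)-2U_0(h_0\eta-U_0)$. This is a decreasing affine function of $\eta$, and its zero $\eta_0$ satisfies

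$$0<U_0/h_0<\eta_0<1/\ell. \tag{5}$$

**Lemma 1 (entry).** *For $\kappa=\kappa_+$, the orbit $\mathcal C_\kappa$ is a graph over $0<U<U_0$ on which $s>N>U^2$. Along it, $\eta\to\eta_0$ as $U\uparrow U_0$.*

*Proof.* The quadrant $U,s>0$ is forward invariant as long as $U<U_0$, and we follow the orbit while this holds. The ratio $\theta=s/U$ satisfies
$$\dot\theta/\theta=2p+(1-U)(U+\kappa)-(h+2U)\theta .$$
For $\theta=U_0$, the right side is a convex quadratic in $U$ that vanishes at $U_0$. It is negative at $U=0$, because
$$\kappa(1+2/\ell)\le(m+2)U_0^2\le(d+\ell)U_0^2<h(0)U_0 .$$
It is therefore negative on $[0,U_0)$. The same inequality shows that $\theta<U_0$ initially. Hence $s<U_0U$ throughout, and
$$q'\eta=-\frac{2(s-U^2)}{U_0-U}>-2U.$$

By (3) and (4), it follows that $\dot\eta<0$ whenever $\eta=1/\ell$. Since $\eta\to0$ at $P_1$, we get $\eta<1/\ell$, that is, $\dot s>0$. At a first zero of $\dot U$ we would have $\ddot U=h\dot s>0$, which is impossible. So $\dot U>0$ and $U/h<\eta<1/\ell$.

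Now $\dot U=O((U_0-U)^2)$, so $U<U_0$ for all time. The monotone orbit converges to an equilibrium, where $p=N$. By (3), $U\to U_0$. Finally, (4) gives $\dot\eta=-c(\eta-\eta_0)+o(1)$ with $c>0$, so $\eta\to\eta_0$. ∎

**Lemma 2 (exit).** *Let $\kappa<\kappa_+$ be close to $\kappa_+$. Suppose some orbit is a graph $s=\phi(U)$ over $(U_3,U_2)$ with $p<\phi<N$. Then the solution of (1) through any point with $U_3<U<U_2$ and $0<s<\phi(U)$ exists for all larger $x$, keeps $\Delta>0$ and $\sigma>0$, and has property 3 of the Theorem.*

*Proof.* Follow the orbit backward in $\tau$. Below $\phi$ we have $s<N<U^2$, so $U$ and $x$ increase, and
$$\frac{ds}{dU}=\frac{2s(s-p)}{h(N-s)} .$$
The right side is nonpositive for $0<s\le p$. It is positive and increasing in $s$ for $p<s<N$. Hence the gap $\phi-s$ increases. So $N-s$ stays bounded away from zero, and the orbit reaches $U=U_2$ with $0<s<U_2^2$.

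The region $\{U\ge U_2,\ 0<s<U_2^2\}$ is backward invariant. Indeed $\dot U<0$ on its left side, and $p\ge U^2\ge U_2^2$ inside it. The last inequality also shows that $\Delta>0$ and that $s$ decreases exponentially to $0$. Since $-\dot U=U(1-U)(U+\kappa)-hs$, the function $U$ stays bounded and tends to $1$. Thus $\Delta\to1$ and $x\to\infty$.

System (1) is regular at $P_4$, with linearization $-r\,\mathrm{Id}$, so $e^{rx}(\sigma,w)$ converges. The limit has $\sigma_\infty>0$ because $\frac{d}{dx}\log\sigma=-r+O(e^{-rx})$. ∎

## 3. The winding argument

### 3.1. Complex time

By (4) and (5), near $(U_0,\eta_0,\kappa_+)$ the orbits solve
$$q\,\frac{d\eta}{dU}=F(U,\eta,\kappa),$$
where $F$ is holomorphic. At that point $F=0$ and $F_\eta=-\mu<0$.

Let $U_c$ be the midpoint of the roots of $q$. Define $z$, $b$ and $y$ by
$$z=\frac m\mu(U_c-U),\qquad q=\frac{\mu^2}{m}(z^2-b^2),\qquad y=\eta-\eta_0 .$$
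The discriminant of $q$ has a simple zero at $\kappa_+$, so $\kappa$ is a holomorphic function of $b^2$. The limit $b\downarrow0$ corresponds to $\kappa\uparrow\kappa_+$, with $P_3$ at $z=b$ and $P_2$ at $z=-b$. The orbit equation becomes
$$(b^2-z^2)\frac{dy}{dz}=\Phi(z,y,b),\qquad \Phi(0,0,0)=0,\qquad \Phi_y(0,0,0)=-1,$$
where $\Phi=F/\mu$ is holomorphic, and real for real arguments.

Fix a small disc $D=\{|y|\le\varepsilon\}$, and then a small $\delta>0$, so that
$$|\Phi_y+1|\le\tfrac1{10},\qquad |\Phi(z,0,b)|\le\tfrac{\varepsilon}{10}\qquad\text{for } y\in D,\ |z|,|b|\le\delta.$$
By (5), we may also require that real arguments in this range satisfy

$$0<U/h<\eta<1/\ell,\qquad s>0. \tag{6}$$

Substitute $z=b\coth(bt)$, which means $z=1/t$ when $b=0$. Since $dz/dt=b^2-z^2$, we obtain

$$\frac{dy}{dt}=\Phi\big(b\coth(bt),\,y,\,b\big). \tag{7}$$

The poles of $z$ form the set $\Pi_b=(\pi i/b)\mathbb Z$, with $\Pi_0=\{0\}$, and
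$$|z|\le C\big(|b|+1/\operatorname{dist}(t,\Pi_b)\big).$$
Choose $R$ large, and then $b_0$ small, so that $|z|\le\delta$ whenever $|b|<b_0$ and $\operatorname{dist}(t,\Pi_b)>R$. We decrease $b_0$ below when needed.

Call a directed segment in the $t$-plane *admissible* if its distance from $\Pi_b$ exceeds $R$ and its direction is $e^{i\vartheta}$ with $|\vartheta|\le\pi/3$. Two facts hold along admissible segments.

**(A)** *Solutions starting in $D$ stay in $D$.* Indeed $|\Phi+y|\le\varepsilon/5$, so on $\partial D$ we have
$$\operatorname{Re}(\bar y\,e^{i\vartheta}\Phi)\le-\varepsilon^2/2+\varepsilon^2/5<0.$$

**(B)** *Two solutions in $D$ satisfy*
$$(y_1-y_2)(t')=(y_1-y_2)(t)\,\exp\Big(-\int_t^{t'}\Lambda\Big),\qquad |\Lambda-1|\le\tfrac1{10}.$$
Here $\Lambda$ is the mean of $-\Phi_y$ between $y_1$ and $y_2$. In particular, their distance is multiplied by at most $e^{-2|t'-t|/5}$.

### 3.2. Two solutions

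**The orbit from $P_1$.** By Lemma 1, we can fix $T>R$ such that $|y|<\varepsilon$ at the point of $\mathcal C_{\kappa_+}$ where $z=1/T$. The arc of $\mathcal C_\kappa$ from $P_1$ to $z=b\coth(bT)$ depends analytically on $b$. Its final value $y_b$ is therefore holomorphic in $|b|<b_0$ and lies in $D$. For real $b$ the arc stays in $s>U^2$, because at $b=0$ the inequality $s/U>U$ is strict on the whole arc, including in the limit at $P_1$.

Let $g_b$ solve (7) with $g_b(T)=y_b$. For real $b\ge0$, fact (A) shows that $g_b$ is holomorphic, with values in $D$, on the sector
$$\Sigma=\{|\arg(t-T)|<\pi/3\}.$$
On $[T,\infty)$ it is real and describes the rest of $\mathcal C_\kappa$. That orbit therefore tends to $P_3$, and it stays in $s>U^2$ by (6).

**The separatrix from $P_2$.** Put $t_0=T+2R(1+i)$, and let $f_{b,n}$ solve (7) with $f_{b,n}(t_0-n)=0$. For real $b\ge0$, consider the strip
$$B=\{R<\operatorname{Im}t<\pi/b-R\},$$
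which is a half-plane if $b=0$. By (A), $f_{b,n}$ is holomorphic with values in $D$ on $B\cap\{|\arg(t-t_0+n)|<\pi/3\}$. By (B), on that set,

$$|f_{b,n+1}(t)-f_{b,n}(t)|\le\varepsilon\,e^{-2|t-t_0+n|/5}. \tag{8}$$

So $f_{b,n}$ converges to a solution $f_b:B\to D$, jointly continuous in $(b,t)$.

For $b>0$, let $M=\{\operatorname{Im}t=\pi/(2b)\}$ be the midline of $B$. On $M$, the variable $z=b\tanh(b\operatorname{Re}t)$ is real and sweeps out $(-b,b)$. By (B), only one solution stays in $D$ along all of $M$. Its complex conjugate is another such solution, so **$f_b$ is real on $M$**. As $q<0$ there, (6) shows that $f_b|_M$ is a graph $s=\phi(U)$ over $(U_3,U_2)$ with $p<\phi<N$.

We compare the two solutions at the point
$$t_1=T+\frac{\pi}{2b}(1+i)\in M\cap\Sigma .$$

**Lemma 3 (reflection).** *Let $0<b<b_0$. If $g_b(t_1)-f_b(t_1)$ is real, then $\eta$ along $\mathcal C_\kappa$ extends holomorphically to a neighbourhood of $U=U_3$. If it is positive, the conclusions of the Theorem hold for $r=1+\kappa$.*

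*Proof.* In both cases $g_b(t_1)$ is real, so $g_b$ is real on the half-line $t_1+[0,\infty)\subset M$. It is also real on $[T,\infty)$. For $t$ on the first half-line, Schwarz reflection gives
$$g_b(t-\pi i/b)=g_b(\bar t)=\overline{g_b(t)}=g_b(t).$$
By the identity theorem, $g_b$ has period $\pi i/b$. It is therefore a bounded holomorphic function of
$$\zeta=e^{-2bt}=\frac{z-b}{z+b}$$
on a punctured disc. The singularity at $\zeta=0$ is removable, which proves the first claim.

By (4) and (6), $dx/dU=\eta/(h\eta-U)$ is analytic and positive. So $\mathcal C_\kappa$ reaches $P_3$ at a finite $x$ and continues through it as an analytic solution of (1). The continuation has $\zeta<0$, so it is described by $g_b$ on $M$. If $g_b(t_1)>f_b(t_1)$, it lies below $\phi$, because $q<0$. Lemma 2 then applies. ∎

### 3.3. Winding

Define the mismatch
$$W(b)=g_b(t_0)-f_b(t_0),$$
a continuous function on $[0,b_0)$.

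**Proposition 4.** *Suppose that $W(b)=a\,b^k(1+o(1))$ as $b\downarrow0$, for some $a\in\mathbb C\setminus\{0\}$ and $k\ge0$. Then the Theorem holds. In particular, it holds if $W(0)\ne0$.*

*Proof.* For small $b>0$, the function $W$ is nonzero and has a bounded continuous argument. The segment $[t_0,t_1]$ is admissible and lies in $\Sigma\cap B$. By (B),
$$g_b(t_1)-f_b(t_1)=W(b)\,e^{-I(b)},\qquad I(b)=\int_{t_0}^{t_1}\Lambda\,dt.$$
The function $I$ is continuous, and
$$\operatorname{Im}I(b)\ge\Big(1-\frac{\sqrt2}{10}\Big)\Big(\frac\pi{2b}-2R\Big)\longrightarrow\infty\qquad(b\downarrow0).$$
So $g_b(t_1)-f_b(t_1)$ has a continuous argument tending to $-\infty$. By the intermediate value theorem, it is a positive real number along a sequence $b_n\downarrow0$. Apply Lemma 3, discarding the finitely many $n$ with $r_n\le r^*$. ∎

### 3.4. Kim's hypothesis implies $W(0)\ne0$

This subsection shows that Proposition 4 already contains the theorem of [6]. It is not used in the proof of our Theorem.

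For $b=0$, the construction of $f_0$ works on each of the half-planes $\operatorname{Im}t>R$, $\operatorname{Im}t<-R$ and $\operatorname{Re}t<-R$. The three solutions agree on overlaps by (B), and $f_0(\bar t)=\overline{f_0(t)}$. If $W(0)=0$, they glue with $g_0$ to a bounded holomorphic function near $t=\infty$. Then $y$ is holomorphic at $z=1/t=0$, so the saddle-node has an analytic centre manifold.

In [6, §5], the formal centre manifold is represented, after analytic changes of variables, by a series $\sum\theta_kx^k$. In the notation of that paper, it satisfies $a\theta_k+(k+\nu+2)\theta_{k-1}=g_k$. The series defining $S_\infty$ in [6, §7.3] therefore telescopes:
$$S_\infty=\frac1a\sum_{k\ge0}\frac{(-a)^kg_k}{\Gamma(k+\nu+3)}=\lim_{k\to\infty}\frac{(-a)^k\theta_k}{\Gamma(k+\nu+3)} .$$
This limit is zero if the centre manifold is analytic. Hence $S_\infty\ne0$ implies $W(0)\ne0$.

## 4. Removing the hypothesis

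We show that the assumption of Proposition 4 always holds. The only alternative is $W\equiv0$, which we exclude by continuation to $r=1$.

**Lemma 5.** *Either $W$ satisfies the assumption of Proposition 4, or $W(b)=0$ for all small $b>0$.*

*Proof.* Allow $b$ to be complex. The nonzero points of $\Pi_b$ have modulus at least $\pi/|b|$, and imaginary part at least $\pi|\operatorname{Re}(1/b)|$ in absolute value. So for a small fixed $c>0$ and all $n\geq1$, the segments $[T,t_0]$ and $[t_0-n,t_0]$ are admissible whenever $b$ belongs to
$$\Omega\cup\{|b|<c/n\},\qquad\text{where } \Omega=\{\operatorname{Re}(1/b)>1/c\}.$$
On this set, define
$$W_1=g_b(t_0)-f_{b,1}(t_0),\qquad W_n=f_{b,n-1}(t_0)-f_{b,n}(t_0)\quad(n\ge2).$$
These functions are holomorphic in $b$, and $|W_n|\le Ce^{-2n/5}$ as in (8). Thus $W=\sum W_n$ extends holomorphically to $\Omega$.

Expand $W_n=\sum_k a_{nk}b^k$. Cauchy's estimate gives $|a_{nk}|\le Ce^{-2n/5}(n/c)^k$. For $b\in\Omega$ and $K\ge0$, it follows that
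$$\Big|W_n(b)-\sum_{k<K}a_{nk}b^k\Big|\le3Ce^{-2n/5}\Big(\frac{2n|b|}{c}\Big)^K .$$
To see this, sum the tail if $n|b|/c\le\frac12$, and bound each term on the left otherwise. Now sum over $n$, using $n^K\le5^KK!\,e^{n/5}$. With $a_k=\sum_na_{nk}$, we obtain
$$\Big|W(b)-\sum_{k<K}a_kb^k\Big|\le C'K!\,\Big(\frac{10|b|}{c}\Big)^K .$$

If some $a_k$ is nonzero, the first alternative holds. Otherwise take $K=\lfloor c/(10e|b|)\rfloor$. This gives $W=O(e^{-c/(10e|b|)})$ on $\Omega$, which is a half-plane in the variable $1/b$. By Carlson's theorem, $W\equiv0$. ∎

To include $\kappa=0$, put $U=\kappa u$, $s=\kappa^2v/d$ and $\alpha=2/\ell$, and rename $\kappa\tau$ as $\tau$. System (2) becomes

$$\begin{aligned}
\dot u&=(1-\ell\kappa/d-\kappa u)\,v-u(1+u)(1-\kappa u),\\
\dot v&=\alpha v\,\big[1-mu+\kappa\big((\ell-1)u+(\ell+m)u^2-\ell v/d\big)\big].
\end{aligned} \tag{9}$$

The saddle $P_1$ now has eigenvalues $-1$ and $\alpha$. The point $P_3$ has coordinates $u_3=1/(mU_2)$ and $v_3=(m+1)u_3^2$. So $P_3$ and $\mathcal C_\kappa$ are defined and depend analytically on $\kappa\in[0,\kappa_+)$.

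At $\kappa=0$ we have

$$\dot u=v-u-u^2,\qquad\dot v=\alpha v(1-mu),\qquad u_3=1/m,\qquad v_3=u_3+u_3^2, \tag{10}$$

and the eigenvalues at $P_3$ solve

$$\lambda^2+(1+2u_3)\lambda+\alpha mv_3=0. \tag{11}$$

Note that $\alpha m>1$, because $\ell<d\le2m$.

**Lemma 6.** *For $0\le\kappa<\kappa_+$, the point $P_3$ is a hyperbolic sink, and $\mathcal C_\kappa$ converges to it.*

*Proof.* For $\kappa=0$, the first claim follows from (11). The function
$$V=v-v_3\log v+\tfrac12\alpha m(u-u_3)^2$$
is proper on the forward invariant set $\{u\ge0,\ v>0\}$, and $\dot V=-\alpha m(u-u_3)^2(1+u+u_3)$. LaSalle's principle gives the convergence.

For $\kappa>0$ we use (2), and write $s_3=U_3^2$. The formula $N=U(U+\kappa)\big/\big(d-\frac{\ell\kappa}{1-U}\big)$ shows that $N'>0$ on $[0,U_5]$. The Jacobian at $P_3$ has trace $-hN'-2s_3<0$. Its determinant $2s_3h(N'-p')$ is positive by (3). So $P_3$ is a hyperbolic sink.

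Since $p(0)=\kappa/\ell$ and $\kappa<\ell/(\ell+1)\le\ell/d$, we have
$$N(U_2)=U_2^2>\frac\kappa m\ge p(0),\qquad N(U_5)-p(0)=\frac{(\ell-d\kappa)(d-\ell\kappa)}{\ell(d+\ell)^2}>0 .$$
Take $U_*$ slightly below $\min(U_2,U_5)$. Then $s_*=N(U_*)$ exceeds $p(0)$, and it exceeds $p(U_*)$ by (3). By convexity, $p<s_*$ on $[0,U_*]$. So the rectangle $[0,U_*]\times(0,s_*]$ is forward invariant and contains $\mathcal C_\kappa$. On it, set
$$V=s-s_3\log s+2\int_0^U\frac{2N-p-s_3}{h}.$$
Then
$$\dot V=-2(s-N)^2-2(N-s_3)(N-p).$$
Both $N-s_3$ and $N-p$ have the sign of $U-U_3$, so $\dot V<0$ away from $P_3$. Also $V\to\infty$ as $s\to0$. Hence $\mathcal C_\kappa$ converges to $P_3$. ∎

**Lemma 7.** *Suppose $W(b)=0$ for all small $b>0$. Then (11) has a real root $\lambda<0$ such that, along $\mathcal C_0$, the coordinates $u$ and $v$ are holomorphic functions of $\zeta=e^{\lambda\tau}$ near $\zeta=0$.*

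*Proof.* Fix $\kappa_1<\kappa_+$ close to $\kappa_+$. For $\kappa\in[0,\kappa_1]$, parametrize $\mathcal C_\kappa$ by a solution $(u_\kappa(\tau),v_\kappa(\tau))$ of (9) that is analytic in $(\kappa,\tau)$. Let $\lambda_1,\lambda_2$ be the eigenvalues at $P_3$.

By Lemma 6 and compactness, $|2\pi/\lambda_j|<H$ for a constant $H$, and the convergence to $P_3$ is uniform in $\kappa$. Sufficiently near an equilibrium, the flow exists for all complex times $|\omega|\le3H$. So for some $\tau_0$, the function $u_\kappa(\tau+\omega)$ is bounded and analytic for $\kappa\in[0,\kappa_1]$, $\tau>\tau_0$ and $|\omega|<3H$. Define
$$E(\kappa,\tau)=\prod_{j=1,2}\Big(u_\kappa\big(\tau+2\pi i/\lambda_j\big)-u_\kappa(\tau)\Big).$$
This expression is symmetric in $\lambda_1,\lambda_2$. It is therefore analytic in $(\kappa,\tau)$, even where the eigenvalues collide.

For $\kappa$ near $\kappa_1$ we have $g_b=f_b$ on $\Sigma\cap B$. By Lemma 3, $\mathcal C_\kappa$ then lies on an analytic invariant graph through $P_3$. By (4), the motion on this graph is $\dot u=Y(u)$, where $Y$ is holomorphic with a simple zero at $u_3$. The number $Y'(u_3)$ is one of the eigenvalues $\lambda_j$. Solutions near $u_3$ have the period $\oint du/Y=2\pi i/\lambda_j$. Thus $E=0$ for these $\kappa$, and so $E\equiv0$.

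At $\kappa=0$, one factor of $E$ must vanish identically. So along $\mathcal C_0$, for large $\operatorname{Re}\tau$, the function $u$ has a period $\omega=2\pi i/\lambda$, where $\lambda$ solves (11). Since $u$ is real on the real axis, $\omega+\bar\omega$ is also a period. But $u$ is nonconstant and converges, so $\omega+\bar\omega=0$. Hence $\lambda$ is real, and therefore negative.

Thus $u$ is a bounded holomorphic function of $\zeta$ on a punctured disc, and it extends to $\zeta=0$. The same then holds for $v=\dot u+u+u^2$. ∎

**Lemma 8.** *The conclusion of Lemma 7 is impossible.*

*Proof.* Assume that it holds.

*Step 1: $\mathcal C_0$ is the graph of a function $v(u)$ that is analytic on the closed interval $[0,u_3]$.*

Put $\xi=u-u_3$, $\beta=\lambda+1+2u_3$ and $G=v-v_3-\beta\xi$. By (11), $\beta\lambda=-\alpha mv_3$, so $\beta>0$. System (10) gives
$$\dot\xi=\lambda\xi+G-\xi^2,\qquad \dot G=-(\beta+\alpha m\xi)\,G-\beta(\alpha m-1)\xi^2 .$$
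At $P_1$ we have $G=u_3(\lambda+u_3)$. This is negative, because
$$(\lambda+u_3)(\lambda+u_3+1)=(1-\alpha m)v_3<0.$$
Hence $G<0$ along all of $\mathcal C_0$, and $\xi/\zeta=e^{-\lambda\tau}\xi$ is decreasing.

As $\xi/\zeta$ is initially negative, we get $\xi<0$ throughout and $d\xi/d\zeta\ne0$ at $\zeta=0$. So $v$ is a holomorphic function of $u$ near $u_3$. Moreover, $\xi<0$ gives $\dot v>0$, and then $\dot u>0$ as in Lemma 1. Analyticity at $u=0$ is that of the unstable manifold of $P_1$.

*Step 2: no such function exists.*

The function satisfies

$$(v-u-u^2)\,v'=\alpha(1-mu)\,v. \tag{12}$$

Write $v=(1+\alpha)u-\sum_{n\ge2}c_nu^n$. Comparing coefficients gives
$$c_2=\frac{(1+\alpha)(\alpha m-1)}{1+2\alpha}>\frac{\alpha m-1}{2}>0$$
and, for $n\ge3$,
$$(1+n\alpha)\,c_n=(n-1-\alpha m)\,c_{n-1}+\frac{n+1}2\sum_{\substack{i+j=n+1\\ i,j\ge2}}c_ic_j .$$
If $c_2,\dots,c_{n-1}$ are positive, the right side is at least $(n-1-\alpha m+2c_2)c_{n-1}>0$. So all $c_n$ are positive. By Pringsheim's theorem and Step 1, the radius of convergence $\varrho$ exceeds $u_3$.

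The function $Y=v-u-u^2$ is strictly concave on $[0,\varrho)$ and vanishes at $0$ and $u_3$. It is therefore negative and decreasing on $(u_3,\varrho)$. There (12) reads $v'=\alpha(1-mu)v/Y$, so $v$ stays positive. Since $v\le(1+\alpha)u-c_2u^2$, this forces $\varrho<\infty$.

As $u\uparrow\varrho$, the positive concave function $v$ has a finite limit, and $Y$ has a negative limit. So (12) is regular there, and $v$ is analytic at $\varrho$. This contradicts Pringsheim's theorem. ∎

**Proof of the Theorem.** By Lemmas 7 and 8, $W$ does not vanish for all small $b>0$. By Lemma 5, it satisfies the assumption of Proposition 4, which gives the Theorem. ∎
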